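\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\dr}{\partial}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Grafting is a $C^{1,1}$ symplectic map]{Grafting is a $C^{1,1}$ symplectic map, with or without cone singularities}
\author{Claude}
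\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed oriented surface, possibly with cone points of prescribed angles less than $\pi$. Grafting defines a map from the cotangent bundle of the Teichm\"uller space of $S$ to the space of complex projective structures. When there is no cone point, Krasnov and Schlenker showed that this map is $C^1$ and symplectic. We prove that, with or without cone points, it is a symplectic diffeomorphism of class $C^{1,1}$, and we compute the pull-back of the full complex Goldman form. The regularity is optimal: the map is not $C^2$ on any open set, although it has Taylor expansions of all orders almost everywhere. The proof rests on a quadratic estimate for the Poisson bracket of the lengths of two nearby measured laminations.
\end{abstract}

\maketitle

\section{Introduction and main results}

We fix a closed oriented surface $S$ of genus $g$, with $n\geq 0$ marked points $x_1,\dots,x_n$ and angles $\theta_1,\dots,\theta_n\in(0,\pi)$. We assume that $d:=3g-3+n\geq 1$, and we set $\Sigma=S\setminus\{x_1,\dots,x_n\}$ and $\Gamma=\pi_1\Sigma$. A map is $C^{1,1}$ if it has a locally Lipschitz differential. For a $C^{1,1}$ diffeomorphism the same then holds for the inverse.

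\subsection{Hyperbolic metrics and measured laminations}

Let $\cT$ be the space of isotopy classes of hyperbolic metrics on $S$ with cone angle $\theta_j$ at $x_j$, and let $\ML$ be the space of compactly supported measured laminations on $\Sigma$. Both have dimension $2d$. The first carries the Weil--Petersson form $\omega_{WP}$. The second is only piecewise linear, and carries Thurston's form $\omega_{Th}$. These forms are normalized in subsections \ref{ssc:goldman} and \ref{ssc:bracket}.

Each $l\in\ML$ has a length function $L_l:\cT\to\R$, and we consider the map
$$ \delta:\cT\times\ML\to T^*\cT~,\qquad \delta(m,l)=d_mL_l~. $$
It is a locally bi-Lipschitz homeomorphism (Proposition \ref{pr:bilip}). We write $\omega_H$ for the canonical symplectic form of $T^*\cT$. Our sign convention on cotangent bundles is, in coordinates,
$$ \omega_H((\dot m,\dot u),(\dot m',\dot u'))=\dot u'(\dot m)-\dot u(\dot m')~. $$

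\subsection{Complex projective structures}

Let $\CP$ be the space of isotopy classes of complex projective structures on $\Sigma$ which are modelled near $x_j$ on $\zeta\mapsto\zeta^{\theta_j/2\pi}$. It is a complex manifold containing $\cT$, and it inherits from the character variety the complex symplectic form $\omega_G$ of Goldman.

A second symplectic form comes from the Teichm\"uller space $\cT_C$ of complex structures on the marked surface. The Schwarzian derivative of $\sigma\in\CP$, relative to the hyperbolic cone metric in its conformal class, is a holomorphic quadratic differential $q$ with at most simple poles at the $x_j$. It acts on Beltrami differentials by
\begin{equation}\label{eq:pairing}
\mu\mapsto-4\Re\int_\Sigma q\mu\,dx\,dy~.
\end{equation}
This identifies $\CP$ with $T^*\cT_C$, and we call $\omega_C$ the resulting real symplectic form on $\CP$. The factor in (\ref{eq:pairing}) is chosen so that our constants agree with those of \cite{KS}.

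\subsection{The grafting map}

Grafting a metric $m$ along a weighted multicurve $l$ consists in inserting, along each geodesic of $l$, a flat annulus whose width is the weight. By a theorem of Thurston, generalized to cone surfaces by Chen and Schlenker \cite{CS}, this operation extends to a homeomorphism $Gr:\cT\times\ML\to\CP$. We study
$$ G:=Gr\circ\delta^{-1}:T^*\cT\to\CP~. $$

For $n=0$, Krasnov and Schlenker \cite[Lemma 1.1 and Theorem 1.2]{KS} proved that $G$ is $C^1$ and that $G^*\omega_C=2\omega_H$. They suggested that this should remain true for cone angles less than $\pi$ \cite[\S1.10]{KS}. Our main result confirms this, and improves the regularity even for $n=0$.

\begin{thm}\label{tm:main}
For all $n\geq0$ and all angles in $(0,\pi)$:
\begin{enumerate}
\item $G$ is a $C^{1,1}$ diffeomorphism, and $Gr$ is locally bi-Lipschitz;
\item $G^*\omega_C=2\,G^*(\Im\omega_G)=2\omega_H$;
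\item almost everywhere on $\cT\times\ML$,
$$ Gr^*\omega_G=\omega_{WP}-\omega_{Th}+i\,\delta^*\omega_H~. $$
\end{enumerate}
\end{thm}

A version of (3) valid at every point is given in equation (\ref{eq:full}).

\subsection{Optimal regularity}

For $n=0$, an example of Bonahon \cite{Bo2} implies that $G$ is not globally $C^2$. In fact the class $C^{1,1}$ cannot be improved on any open set, even though $G$ is very regular at a typical point.

\begin{thm}\label{tm:sharp}
\begin{enumerate}
\item If $m\in\cT$ and $l$ is a weighted multicurve, possibly zero, then $dG$ is not differentiable at $\delta(m,l)$. In particular $G$ is not $C^2$ on any non-empty open set.
\item For almost every $l\in\ML$ and for every $m\in\cT$, $G$ has Taylor expansions of all orders at $\delta(m,l)$.
\end{enumerate}
\end{thm}

Point (2) means that for each $j$, in coordinates centered at this point, $G(x)$ differs from a polynomial by $O(|x|^{j+1})$.

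\subsection{Convex cores}

Consider the deformation space of a convex co-compact oriented hyperbolic $3$-manifold. Bonahon \cite{Bo2} proved that the induced metric on the boundary of the convex core is a $C^1$ function on this space, in general not $C^2$, and that the bending lamination is tangentiable. The associated $C^1$ map to the cotangent bundle is used, for instance, in the recent work of Dular and Schlenker \cite{DS}.

These two data are obtained by applying $Gr^{-1}$ to the projective structure at infinity, which depends holomorphically on the manifold. Theorem \ref{tm:main} therefore has the following consequence.

\begin{cor}
On this deformation space, the induced metric $m$ on the boundary of the convex core is a $C^{1,1}$ function, the bending lamination $l$ is locally Lipschitz, and $\delta(m,l)$ is $C^{1,1}$.
\end{cor}

\subsection{Earthquakes}

Let $E^+_l$ and $E^-_l$ be the right and left earthquakes along $l$. Our proof treats them together with grafting.

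\begin{thm}\label{tm:quake}
The map $\delta(m,l)\mapsto(E^+_l(m),E^-_l(m))$ is a $C^{1,1}$ diffeomorphism from $T^*\cT$ to $\cT\times\cT$. It pulls back $\omega_{WP}\oplus(-\omega_{WP})$ to $2\omega_H$.
\end{thm}

For $n=0$, and with $C^1$ in place of $C^{1,1}$, this is due to Scarinci and Schlenker \cite{SS}, who also raised the possibility of an extension to cone singularities.

\subsection{Relation with earlier proofs}

The argument of \cite{KS} combines the renormalized volume with Bonahon's calculus of transverse cocycles \cite{Bo1,Bo2}. We use neither. We prove uniform estimates for multicurves and pass to the limit. The main one (Lemma \ref{lm:bracket}) states that, in a train track chart,
$$ \{L_w,L_{w'}\}=\omega_{Th}(w,w')+O(|w-w'|^2)~. $$
It shows both that $\delta$ is non-degenerate and that nearby earthquake flows commute up to second order.

Several ideas are borrowed. For $n=0$, the expression of $dG$ in Proposition \ref{pr:diff} is that of \cite[\S2.5]{KS}, and goes back to the complex linearity found by Bonahon. The identification of $\omega_{Th}$ with $\omega_{WP}$ is due to S\"ozen and Bonahon \cite{SB}, and for $n=0$ point (3) of Theorem \ref{tm:main} is what its complexification, outlined in \cite[\S1.9]{KS}, leads one to expect. Playing a polynomial count of train paths against an exponential decay is the method of Birman and Series \cite{BiS}, also used in \cite{Bo2}. Finally, Theorem \ref{tm:sharp} is analogous to the corners and flat points described by McShane and Rivin \cite{MR} for the length norm of a punctured torus.

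\section{Cone surfaces and the Goldman form}

This section lists the known results on which we rely, and compares $\omega_C$ with $\omega_G$.

\subsection{Earthquakes and grafting}

For $m\in\cT$, every essential non-peripheral simple closed curve in $\Sigma$ has a geodesic representative, and these geodesics stay at a uniformly positive distance from the $x_j$. The space $\cT$ has Fenchel--Nielsen coordinates, and $l\mapsto L_l(m)$ extends continuously from weighted multicurves to $\ML$. See \cite{DP,BS}.

\begin{thm}[Thurston, see \cite{Ke}; Bonsante--Schlenker \cite{BS}]\label{tm:BS}
For each $m\in\cT$, the maps $l\mapsto E^\pm_l(m)$ extend from weighted multicurves to continuous bijections $\ML\to\cT$.
\end{thm}

\begin{thm}[Thurston, see \cite{Du}; Chen--Schlenker \cite{CS}]\label{tm:CS}
Grafting extends from weighted multicurves to a homeomorphism $Gr:\cT\times\ML\to\CP$.
\end{thm}

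The space $\CP$ is an affine bundle over $\cT_C$, modelled on the quadratic differentials with at most simple poles. The hyperbolic cone metrics form a smooth section of this bundle \cite{Tr,ST}.

\subsection{The Goldman form}\label{ssc:goldman}

Let $\cX$ be the character variety of the representations $\Gamma\to PSL(2,\C)$ which send a loop around $x_j$ to a rotation of angle $\theta_j$. The irreducible representations with trivial centralizer form an open subset $\cX^*$, which is a complex manifold of dimension $2d$.

The holonomy of any $\sigma\in\CP$ lies in $\cX^*$. Indeed, if it fixed $\infty$, the differential of the developing map would have order $\pm\theta_j/2\pi-1$ at $x_j$ and no zero on $\Sigma$. The sum of its orders would then be less than $2g-2$, which is impossible. An invariant pair of points is excluded by the same argument in a double cover of $S$. The holonomy map $\hol:\CP\to\cX^*$ is a local biholomorphism, see \cite{Du,Lu}. Near $\cT$ it identifies $\cT$ with the real points of $\cX^*$.

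We view $\mathfrak{sl}(2,\C)$ as the space of vector fields $P(\zeta)\dr_\zeta$ with $\deg P\leq2$, equipped with the invariant form
$$ \langle P,Q\rangle=P'Q'-PQ''-P''Q~,\qquad\mbox{so that }\langle\zeta\dr_\zeta,\zeta\dr_\zeta\rangle=1~. $$
Tangent vectors to $\cX^*$ are the classes of compactly supported closed $1$-forms on $\Sigma$ with values in the flat adjoint bundle. The Goldman form \cite{Go1,GHJW} is
$$ \omega_G([\alpha],[\beta])=\int_\Sigma\langle\alpha\wedge\beta\rangle~, $$
where only one of the two representatives needs to have compact support. We normalize $\omega_{WP}$ as the restriction of $\omega_G$ to $\cT$ (see \cite{Go1,Mo}). If $l$ is a weighted multicurve and $e_l$ is the vector field generating the right earthquake along $l$, the duality formula of Wolpert and Goldman \cite{Wo,Go2} reads
\begin{equation}\label{eq:dual}
dL_l=\omega_{WP}(\cdot,e_l)~.
\end{equation}
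Cone points play no role in it, because a twist is represented by a form supported in an annulus around its curve.

\subsection{The Schwarzian parametrization}

The next lemma is a form of Kawai's theorem \cite{Ka}, see \cite{Lo} for $n=0$ and \cite{Ta} for orbifolds. We include a proof covering all our angles. A similar computation appears in \cite{Mo}.

\begin{lemma}\label{lm:kawai}
$\omega_C=2\Im\omega_G$.
\end{lemma}

\begin{proof}
A tangent vector $\xi$ to $\CP$ is given by a first-order variation of the developing map, that is, by a smooth vector field $V\dr_z$ on $\tilde\Sigma$, where $z$ is a projective coordinate. The corresponding Beltrami differential is $\mu=V_{\bar z}$. The variation of the holonomy is represented by the differential $\alpha$ of the section
$$ z\mapsto\Big(V(z)+V_z(z)(\zeta-z)+\tfrac12V_{zz}(z)(\zeta-z)^2\Big)\dr_\zeta~. $$
All structures in $\CP$ have the same local model at $x_j$, so we can take $V$ projective near the $x_j$. Then $\alpha$ and $\mu$ have compact support.

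The vertical vector defined by a quadratic differential $q$ is also given by a holomorphic $V$ with $V'''=q$. It is thus represented by $\beta=\frac12q(z)(\zeta-z)^2\dr_\zeta\,dz$. Since $\langle P,\frac12(\zeta-z)^2\rangle=-P(z)$,
$$ \omega_G(\xi,q)=-\int_\Sigma q\mu\,d\bar z\wedge dz=-2i\int_\Sigma q\mu\,dx\,dy~. $$
By (\ref{eq:pairing}), vertical vectors are in the kernel of the closed form $\omega_C-2\Im\omega_G$, which is therefore pulled back from $\cT_C$. Both $\omega_C$ and $\Im\omega_G$ vanish on the section $\cT$, so this form is zero.
\end{proof}

\section{Complex earthquakes in train track coordinates}

We show here that the holonomy of a complex earthquake is a Lipschitz function of the lamination. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Train tracks}

We refer to \cite{PH} for the facts in this subsection. Let $\tau$ be a complete (maximal and birecurrent) trivalent train track in $\Sigma$. Let $W$ be the $2d$-dimensional space of real weights $w=(w_b)$ on its branches which satisfy the switch conditions. The cone $W_+$ of positive weights is an open subset of $\ML$, and finitely many such charts cover $\ML\setminus\{0\}$. We also fix a positively homogeneous piecewise linear identification of $\ML$ with $\R^{2d}$. The charts are locally bi-Lipschitz for it.

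Let $\tilde\tau$ be the lift of $\tau$ to $\tilde\Sigma$. The train paths in $\tilde\tau$ are uniform quasi-geodesics for the word metric of $\Gamma$, and the intersection of two of them is connected.

Given a rational $w\in W_+$, replace each branch $b$ by a horizontally foliated rectangle of height $w_b$. All leaves but finitely many are simple closed curves, and together they form the weighted multicurve $w$. An oriented lift of such a leaf, for any rational $w$, follows a bi-infinite path in $\tilde\tau$, which we call a {\bf line}. Two lines are {\bf $k$-close} at a branch $b$ if they cross $b$ in the same direction and share the $k$ branches before and after it.

We measure the height of an oriented leaf in a rectangle from right to left. At a switch this height changes by $0$ or by $\pm$ the weight of the right small branch. Where the track divides, the leaf goes left or right according to whether its height is larger or smaller than this weight, which is the height of the cusp.

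\subsection{The axes of lines}

Let $m_0\in\cT$. On a small neighborhood $U$ of $m_0$ in $\CP$, choose holonomy representations $\rho_m$ which depend holomorphically on $m\in U$ and are real for $m\in\cT$. For a line $a$, let $\gamma_a$ be the generator of its stabilizer which moves it forward. If $\rho_m(\gamma_a)$ is loxodromic, let $P_a(m)\in\mathfrak{sl}(2,\C)$ be the field equal to $\zeta\dr_\zeta$ when the repelling and attracting fixed points are placed at $0$ and $\infty$.

\begin{lemma}\label{lm:axes}
If $U$ is small enough, all the $P_a$ are defined and holomorphic on $U$. Moreover there is $\kappa>0$ and, for each branch $b$ of $\tilde\tau$, a constant $C$ such that on $U$
$$ \|P_a\|\leq C~,\qquad\|P_a-P_{a'}\|\leq Ce^{-\kappa k} $$
whenever $a$ and $a'$ are $k$-close at $b$, $k\geq0$.
\end{lemma}

\begin{proof}
Choose a lift of each branch of $\tau$. The successive branches of a line $a$ are translates of these lifts by elements $g_j\in\Gamma$, $j\in\Z$, and the $g_j^{-1}g_{j+1}$ lie in a fixed finite set. Fix $o\in H^2\subset H^3$. We claim that $(\rho_{m_0}(g_j)o)_j$ is a quasi-geodesic, with constants independent of $a$.

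Near a cone point, $m_0$ has the form $dr^2+h(r)^2d\phi^2$. In disks which meet no simple closed geodesic, modify and extend $h$ to a positive convex function, so as to obtain on $\Sigma$ a complete metric of pinched negative curvature with funnel ends. The orbit maps of $\Gamma$ are quasi-isometric embeddings for this metric, and the simple closed geodesics of $m_0$ are still geodesics.

Let $s\mapsto y(s)$ be the $\gamma_a$-invariant lift of the closed geodesic corresponding to $a$. By the Morse lemma there is a compact set $K\subset\tilde\Sigma$, independent of $a$, and there are parameters $s_j$ such that $y(s_j)\in g_jK$ and $|s_j-s_{j'}|\geq c|j-j'|-C$. The developing map of $m_0$ sends $y$ isometrically to a geodesic of $H^2$, and sends $g_jK$ within bounded distance of $\rho_{m_0}(g_j)o$. This proves the claim.

We now use a standard stability argument, as in \cite{Mi}. For any fixed $N$, the elements $g_j^{-1}g_{j'}$ with $|j-j'|\leq N$ lie in a finite set. So for $U$ small the sequences $(\rho_m(g_j)o)$, $m\in U$, are quasi-geodesic on all windows of length $N$, with constants independent of $N$. For $N$ large, the local-to-global principle shows that they are uniform quasi-geodesics in $H^3$.

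It follows that $\rho_m(\gamma_a)$ is loxodromic, its fixed points being the endpoints of this sequence. For lines through $b$, the pairs of endpoints stay in a compact set of pairs of distinct points. For $k$-close lines they differ by at most $Ce^{-\kappa k}$. The lemma follows since $P_a$ is a holomorphic function of this pair.
\end{proof}

\subsection{The Lipschitz estimate}

Let $w\in W_+$ be rational and let $b$ be an oriented branch of $\tilde\tau$. Call $a(w,s)$ the line followed by the leaf at height $s$ in $b$. For $m\in U$ and $z\in\C$, let $B_b(m,w,z)\in SL(2,\C)$ be the value at $s=w_b$ of the solution of
\begin{equation}\label{eq:ode}
B'(s)=z\,B(s)\,P_{a(w,s)}(m)~,\qquad B(0)=\mathrm{Id}~.
\end{equation}
This is a finite ordered product of exponentials.

Fix a base point $\tilde x\in\tilde\Sigma$ outside $\tilde\tau$. For $\gamma\in\Gamma$, join $\tilde x$ to $\gamma\tilde x$ by an arc crossing branches $b_1,\dots,b_p$, oriented towards the right of the arc. The complex earthquake, or quakebend \cite{EM}, of $\rho_m$ along $zw$ is the representation
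\begin{equation}\label{eq:bend}
\gamma\mapsto B_{b_1}(m,w,z)\cdots B_{b_p}(m,w,z)\,\rho_m(\gamma)~.
\end{equation}
Its class $\chi(m,w,z)\in\cX$ depends on the multicurve $l=w$ but not on $\tau$. For $m\in\cT$ and $t\geq0$,
\begin{equation}\label{eq:hol}
\chi(m,l,\pm t)=\hol(E^\pm_{tl}(m))~,\qquad\chi(m,l,it)=\hol(Gr(m,tl))~.
\end{equation}

\begin{prop}\label{pr:lip}
For $U$ small, $\chi$ extends to a continuous map $U\times\ML\times\C\to\cX$, holomorphic in $(m,z)$, which satisfies (\ref{eq:hol}) and $\chi(m,tl,z)=\chi(m,l,tz)$ for $t\geq0$. For every regular function $f$ on $\cX$, $f\circ\chi$ is Lipschitz in $l$, uniformly for $m\in U$ and for $l,z$ bounded.
\end{prop}

\begin{proof}
Let $w,w'\in W_+$ be rational and bounded, and let $\eps=|w-w'|$. Follow the leaves of $w$ and of $w'$ starting at the same height $s$ in $b$. If they take the same path for $j$ steps, their heights then differ by at most $Cj\eps$. So they can separate at the next step only if the first leaf is within $C(j+1)\eps$ of a cusp.

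The map which moves a leaf of $w$ to the next rectangle preserves Lebesgue measure on the disjoint union of the intervals $[0,w_{b'}]$, taken over the oriented branches $b'$ of $\tau$. The heights $s$ for which separation occurs at this step thus have measure at most $C(j+1)\eps$. Summing over $j<k$ in both directions, we see that $a(w,s)$ and $a(w',s)$ are $k$-close outside a set of measure $Ck^2\eps$. By Lemma \ref{lm:axes},
$$ \int_0^{\min(w_b,w'_b)}\|P_{a(w,s)}-P_{a(w',s)}\|\,ds\leq C\sum_{k\geq0}(k+1)^2e^{-\kappa k}\eps\leq C\eps~. $$
Gronwall's lemma applied to (\ref{eq:ode}) gives $\|B_b(m,w,z)-B_b(m,w',z)\|\leq C\eps$ for $z$ bounded.

So $B_b$ extends to all of $W_+$ as a locally uniform limit of holomorphic functions of $(m,z)$. The resulting extensions of $\chi$ agree on the overlaps of charts, since rational multicurves are dense. Homogeneity passes to the limit, and so does (\ref{eq:hol}) by Theorems \ref{tm:BS} and \ref{tm:CS}.

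Near the unit sphere of $\ML=\R^{2d}$, the local Lipschitz constant of $f\circ\chi$ in $l$ is bounded for $z$ bounded. It is even $O(|z|)$ by the Schwarz lemma, because $\chi(m,l,0)$ does not depend on $l$. By homogeneity it is then bounded on punctured balls around $0$, and $\chi$ extends continuously at $l=0$. This gives the Lipschitz bound on balls.
\end{proof}

By the Cauchy formula, all derivatives of $f\circ\chi$ in $(m,z)$ are also locally Lipschitz in $(m,l,z)$. In particular
$$ e_l(m):=\dr_z\chi(m,l,z)|_{z=0} $$
defines a holomorphic vector field on $U$, tangent to $\cT$, homogeneous in $l$, and locally Lipschitz in $l$ together with its derivatives. Approximating $l$ by multicurves, we find that (\ref{eq:dual}) holds for all $l\in\ML$, and that $E^\pm_{tl}$ is the flow of $e_l$ at time $\pm t$.

\section{The Poisson bracket of nearby laminations}

In this section we prove the main estimate, and deduce that $\delta$ is locally bi-Lipschitz.

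\subsection{A quadratic estimate}\label{ssc:bracket}

Let $w,w'\in W_+$ be rational. Two distinct unoriented lines $a$ of $w$ and $a'$ of $w'$ which meet do so along a finite path. Orient them in the same direction along this path. We say that they {\bf cross} if the one which arrives on the left leaves on the right. We then set $\sgn(a,a')=1$ if this one is $a$, and $\sgn(a,a')=-1$ otherwise. This does not depend on the common orientation.

Let $\pi_{w,w'}$ be the product of the transverse measures, on the finite set of $\Gamma$-orbits of crossing pairs. Thurston's form is
$$ \omega_{Th}(w,w')=\int\sgn(a,a')\,d\pi_{w,w'}~. $$
This is half of the algebraic intersection number of the lifts of $w$ and $w'$ to the orientation cover of a neighborhood of $\tau$. It extends to a non-degenerate antisymmetric bilinear form on $W$ \cite[\S3.2]{PH}.

\begin{lemma}\label{lm:bracket}
There is a constant $C$ such that, for all $w,w'\in W_+$ and all $m\in U$,
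$$ |\omega_G(e_w(m),e_{w'}(m))-\omega_{Th}(w,w')|\leq C|w-w'|^2~. $$
\end{lemma}

\begin{proof}
By continuity we can suppose that $w,w'$ are rational. Set $\eps=|w-w'|$. On $\cT$ we have $\omega_G(e_w,e_{w'})=dL_{w'}(e_w)$. Differentiating (\ref{eq:bend}) at $z=0$ gives the cosine formula of Kerckhoff and Wolpert \cite{Ke,Wo}:
$$ \omega_G(e_w,e_{w'})=\int\sgn(a,a')\,\langle P_a,P_{a'}\rangle\,d\pi_{w,w'}~. $$
Both sides are holomorphic, so this holds on $U$.

Suppose that $a,a'$ cross and share exactly $k$ branches. Use $\Gamma$ to bring the middle one into a fixed finite set. Since $\langle P_a,P_a\rangle=1$, Lemma \ref{lm:axes} gives
$$ |\langle P_a,P_{a'}\rangle-1|\leq Ce^{-\kappa k/2}~. $$

We now bound the mass of these pairs. Consider a leaf of $w$ following $a$ and a leaf of $w'$ following $a'$. Let $x,x'$ be their signed heights relative to the cusp at which they merge, and let $y,y'$ be their signed heights relative to the cusp at which they separate. Since they follow the same path in between,
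$$ y=x+T(w)~,\qquad y'=x'+T(w')~, $$
with the same linear form $T$, of norm at most $Ck$. The numbers $x,x'$ have opposite signs, and so do $y,y'$. As the lines cross, $x-x'$ and $y-y'$ also have opposite signs. Hence
$$ |x|+|x'|=|x-x'|\leq|(y-y')-(x-x')|=|T(w-w')|\leq Ck\eps~. $$
Up to $\Gamma$, the pair of leaves is determined by $(x,x')$ and by the switch of $\tau$ at which they merge. So the crossing pairs sharing $k$ branches have mass at most $Ck^2\eps^2$. The quantity to be estimated is therefore at most $C\eps^2\sum_kk^2e^{-\kappa k/2}$.
\end{proof}

\subsection{The map $\delta$ is locally bi-Lipschitz}

We need an elementary fact on Lipschitz maps.

\begin{lemma}\label{lm:volume}
Let $f:B(0,3)\subset\R^N\to\R^N$ be injective and $K$-Lipschitz, with $|\det df|\geq c>0$ almost everywhere. Then $|f(x)-f(y)|\geq c'|x-y|$ on $B(0,1)$, where $c'>0$ depends only on $N,K,c$.
\end{lemma}

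\begin{proof}
Let $r=|f(x)-f(y)|$. We can suppose that $0<r<1$. By invariance of domain, $f$ is a homeomorphism onto an open set. Lift the segment $[f(x),f(y)]$ starting from $x$, until the lift reaches $y$ or the sphere of radius $2$. This gives an arc of diameter at least $|x-y|/2$. Its $r$-neighborhood lies in $B(0,3)$, has volume at least $c_Nr^{N-1}|x-y|$, and is mapped into a ball of radius $(K+1)r$. The area formula yields $c\,c_Nr^{N-1}|x-y|\leq C_N(K+1)^Nr^N$.
\end{proof}

\begin{prop}\label{pr:bilip}
The map $e:\cT\times\ML\to T\cT$, $(m,l)\mapsto e_l(m)$, is a locally bi-Lipschitz homeomorphism, and so is $\delta$. For each $m$, the map $l\mapsto e_l(m)$ pulls back the constant form $\omega_{WP}$ of $T_m\cT$ to $\omega_{Th}$ almost everywhere.
\end{prop}

\begin{proof}
Fix $m$ and write $f_0(l)=e_l(m)$. This map is Lipschitz, hence differentiable almost everywhere. At a point of differentiability $w\in W_+$, Lemma \ref{lm:bracket} gives
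$$ \omega_{WP}(f_0(w),df_0(\dot w))=\omega_{Th}(w,\dot w)~. $$
So $f_0$ pulls back the primitive $\frac12\omega_{WP}(v,dv)$ of $\omega_{WP}$ to the primitive $\frac12\omega_{Th}(w,dw)$ of $\omega_{Th}$. Pull-back by a Lipschitz map commutes with the exterior derivative in the sense of distributions. Therefore $f_0^*\omega_{WP}=\omega_{Th}$ almost everywhere. In particular $\det df_0$ is a non-zero constant in each chart. By homogeneity and compactness of the unit sphere, $|\det df_0|\geq c$ almost everywhere on $\ML=\R^{2d}$.

Take analytic coordinates on $\cT$ centered at $m$. For small $t>0$ and $l\in B(0,3)$, set $f_t(l)=E^+_{tl}(m)/t$. This map is injective by Theorem \ref{tm:BS}. By Proposition \ref{pr:lip} and the Cauchy formula in $z$, the Lipschitz constant of $f_t-f_0$ is $O(t)$. So Lemma \ref{lm:volume} applies to $f_t$ with constants independent of $t$. Letting $t\to0$ we get $|f_0(l)-f_0(l')|\geq c'|l-l'|$ on $B(0,1)$, and then everywhere by homogeneity. The image of $f_0$ is thus closed, and it is open by invariance of domain. Hence $f_0$ is onto.

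Finally, $l\mapsto e_l(m')-e_l(m)$ has Lipschitz constant $O(|m'-m|)$, so the lower bound is locally uniform in $m$. This proves the statement for $e$, and the one for $\delta$ follows from (\ref{eq:dual}).
\end{proof}

\section{The differential of the grafting map}

We now express the variation of $\chi$ with the lamination in terms of its variation with the metric, and prove Theorems \ref{tm:main} and \ref{tm:quake}. We use analytic coordinates on $\cT$, extended to $U$. We write $F=f\circ\chi$, where $f$ is any regular function on $\cX$, and $\dr_1F$ for the differential of $F$ in $m$, which is complex-linear.

\subsection{Varying the lamination}

\begin{lemma}\label{lm:CR}
Fix $m\in\cT$, $l\in\ML$ and $z\in\C$. As $l'\to l$,
$$ F(m,l',z)-F(m,l,z)=z\,\dr_1F(m,l,z)\big(e_{l'}(m)-e_l(m)\big)+o(|l'-l|)~. $$
\end{lemma}

\begin{proof}
Let $\eps=|l'-l|$. If $l=0$, it suffices to expand $F(m,l',z)=F(m,l'/\eps,\eps z)$ in the last variable. Otherwise $l$ and $l'$ lie in a common chart. Let $\phi_t,\phi'_t$ be the flows of $e_l,e_{l'}$, and let $Z=e_{l'}-e_l$. Near $m$, the $C^1$ norm of $Z$ is $O(\eps)$. Up to sign, $[e_l,Z]=[e_l,e_{l'}]$ is the Hamiltonian vector field of $\omega_{WP}(e_l,e_{l'})$. By Lemma \ref{lm:bracket} and the Cauchy formula, it is $O(\eps^2)$ near $m$.

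For $t$ in a small fixed real interval around $0$, it follows that $\phi_t^*Z=Z+O(\eps^2)$. The curve $y(t)=\phi_{-t}(\phi'_t(m))$ satisfies $y'=(\phi_t^*Z)(y)$, so that $y(t)=m+tZ(m)+O(\eps^2)$. Therefore
$$ F(m,l',t)=F(y(t),l,t)=F(m,l,t)+t\,\dr_1F(m,l,t)(Z(m))+O(\eps^2)~. $$

Now consider the entire functions
$$ z\mapsto\eps^{-1}\Big(F(m,l',z)-F(m,l,z)-z\,\dr_1F(m,l,z)(Z(m))\Big)~. $$
By Proposition \ref{pr:lip} they are locally bounded, uniformly in $l'$. They tend to $0$ on a real interval as $l'\to l$, hence on all of $\C$ by Vitali's theorem.
\end{proof}

\subsection{The first variation}

For $z\in\{i,1,-1\}$, define continuous maps $\Phi_z:T\cT\to\CP$ by
$$ \Phi_i(e_l(m))=Gr(m,l)~,\qquad\Phi_{\pm1}(e_l(m))=E^\pm_l(m)~. $$
Thus $\Phi_i$ becomes $G$ when $T\cT$ is identified with $T^*\cT$ by $v\mapsto\omega_{WP}(\cdot,v)$. To a vector $\xi=(\dot m,\dot v)$ tangent to $T\cT$ at $v=e_l(m)$ we associate two vectors of $T_m\cT$,
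$$ X=\dot m~,\qquad Y=\dot v-d_me_l(\dot m)~. $$
We also let $A_z:T_m\cT\otimes\C\to T\cX^*$ be the differential of $\chi(\cdot,l,z)$ at $m$.

\begin{prop}\label{pr:diff}
The map $\Phi_z$ is $C^{1,1}$, and $d(\hol\circ\Phi_z)(\xi)=A_z(X+zY)$. Moreover
\begin{equation}\label{eq:full}
(\Phi_z^*\omega_G)(\xi,\xi')=\omega_{WP}(X,X')+z^2\,\omega_{WP}(Y,Y')+z\,\omega_H(\xi,\xi')~.
\end{equation}
\end{prop}

\begin{proof}
Let $(m',v')$ be at distance $\eps$ from $(m,v)$, with $v'=e_{l'}(m')$. By Proposition \ref{pr:bilip}, $|l'-l|=O(\eps)$. Since $\dr_1F$ and $d_me_l$ are locally Lipschitz in $(m,l)$,
\begin{align*}
F(m',l',z)-F(m,l',z)&=\dr_1F(m,l,z)(m'-m)+O(\eps^2)~,\\
e_{l'}(m)-e_l(m)&=v'-v-d_me_l(m'-m)+O(\eps^2)~.
\end{align*}
With Lemma \ref{lm:CR}, this shows that $f\circ\hol\circ\Phi_z$ is differentiable at $(m,v)$, with differential
$$ (\dot m,\dot v)\mapsto\dr_1F(m,l,z)\big(\dot m+z(\dot v-d_me_l(\dot m))\big)~. $$
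This linear map is a locally Lipschitz function of $(m,l)$, hence of $(m,v)$ by Proposition \ref{pr:bilip}. The functions $f\circ\hol$ provide local coordinates on $\CP$, so the first two assertions follow.

Fix $X,X'\in T_m\cT$. By (\ref{eq:hol}), $\chi(m,l,z)\in\cX^*$ for $z$ in a connected neighborhood of $[-1,1]\cup[0,i]$, and $z\mapsto\omega_G(A_zX,A_zX')$ is holomorphic there. For real $z$ it equals $\omega_{WP}(X,X')$, because the flow of $e_l$ is Hamiltonian. So it is constant, and
$$ (\Phi_z^*\omega_G)(\xi,\xi')=\omega_{WP}(X,X')+z^2\omega_{WP}(Y,Y')+z\big(\omega_{WP}(X,Y')-\omega_{WP}(X',Y)\big)~. $$
Let $(\dot m,\dot u)$ be the vector tangent to $T^*\cT$ which corresponds to $\xi$. Differentiating (\ref{eq:dual}) gives
\begin{equation}\label{eq:hess}
\omega_{WP}(\cdot,Y)=\dot u-\Hess_mL_l(X,\cdot)~,
\end{equation}
where the Hessian is taken in our coordinates. As it is symmetric, the coefficient of $z$ above is $\dot u'(X)-\dot u(X')=\omega_H(\xi,\xi')$.
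\end{proof}

\subsection{Proofs of Theorems \ref{tm:main} and \ref{tm:quake}}

Take $z=i$ in Proposition \ref{pr:diff}. Then $G$ is $C^{1,1}$ and $G^*(\Im\omega_G)=\omega_H$. With Lemma \ref{lm:kawai} this proves point (2) of Theorem \ref{tm:main}.

Since $\omega_H$ is non-degenerate, $dG$ is everywhere invertible. Moreover $G$ is bijective, by Theorem \ref{tm:CS} and Proposition \ref{pr:bilip}. So $G$ is a $C^{1,1}$ diffeomorphism and $Gr=G\circ\delta$ is locally bi-Lipschitz, which is point (1).

If $e$ is differentiable at $(m,l)$ and $\xi=de(\dot m,\dot l)$, then $X=\dot m$ and $Y$ is the derivative of $l\mapsto e_l(m)$ in the direction $\dot l$. By Proposition \ref{pr:bilip}, $\omega_{WP}(Y,Y')=\omega_{Th}(\dot l,\dot l')$ almost everywhere. Point (3) now follows from (\ref{eq:full}).

For Theorem \ref{tm:quake}, note that $(\Phi_1,\Phi_{-1})$ is $C^{1,1}$ and that $\Phi_1^*\omega_{WP}-\Phi_{-1}^*\omega_{WP}=2\omega_H$ by (\ref{eq:full}). So this map is a local diffeomorphism. It is bijective by Theorem \ref{tm:BS}, because the equations $E_l^\pm(m)=m_\pm$ are equivalent to $m_+=E^+_{2l}(m_-)$ and $m=E^+_l(m_-)$. \qed

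\section{Higher derivatives}

This last section contains the proof of the two parts of Theorem \ref{tm:sharp}.

\subsection{Weighted multicurves}

Fix $m\in\cT$. For $u=\delta(m,l)\in T^*_m\cT$, set $H(u)=\Hess_mL_l$. If $dG$ is differentiable at $u$, then so is $H$. Indeed, Proposition \ref{pr:diff} applied to vertical vectors shows that $A_i$ is differentiable at $u$. This map is invertible since it is symplectic. So $Y$ depends differentiably on the base point, and (\ref{eq:hess}) gives the claim.

If $H$ were differentiable at $0$ it would be linear, by homogeneity, and thus differentiable everywhere. It is therefore enough to reach a contradiction when $H$ has a differential $\Lambda$ at $\delta(m,l)$, with $l$ a non-zero weighted multicurve.

Complete the support of $l$ to a pants decomposition $\gamma_1,\dots,\gamma_d$, where $\gamma_1$ has weight $p>0$. We use its Fenchel--Nielsen coordinates $(\ell_j,t_j)$; a change of coordinates only adds a linear term to $H$. Suppose that $l_k\in\ML$, that $\eps_k\to0^+$, and that $(L_{l_k}-L_l)/\eps_k$ converges to a function $h$ in the $C^2$ topology near $m$. By definition of $\Lambda$,
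\begin{equation}\label{eq:tangent}
\Hess_mh=\Lambda(d_mh)~.
\end{equation}
Taking $l_k=l+\eps_k\gamma_j$ shows that $\Lambda(d\ell_j)=0$ for all $j$.

The pants adjacent to $\gamma_1$ form a one-holed torus or a four-holed sphere, in which some holes may be cone points. Set $\nu=1$ in the first case and $\nu=2$ in the second. Let $\alpha_0$ be a simple closed curve in this subsurface meeting $\gamma_1$ exactly $\nu$ times, and let $\alpha_k$, $k\in\Z$, be its images under the powers of the Dehn twist along $\gamma_1$. For a suitable origin of $t_1$, the classical trace formulas (see \cite{Ok}) give
\begin{equation}\label{eq:trace}
\cosh\frac{L_{\alpha_k}}2=Q+\sqrt R\,\cosh\frac{\nu(t_1+k\ell_1)}2~,
\end{equation}
where $Q$ and $R$ depend only on the $\ell_j$. In the two cases, respectively,
$$ R=1+\frac{1+c_1}{2\sinh^2(\ell_1/2)}\qquad\mbox{and}\qquad R=\prod_{j=1,3}\left(1+\frac{c_j^2+c_{j+1}^2+2c_jc_{j+1}\cosh(\ell_1/2)}{\sinh^2(\ell_1/2)}\right)~. $$
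Here $-2c_j$ is the trace around the $j$-th hole: $c_j=\cosh(b/2)$ for a geodesic of length $b$, and $c_j=\cos(\theta/2)$ for a cone point of angle $\theta$. In all cases $c_j$ is positive and independent of $\ell_1$.

By (\ref{eq:trace}), $L_{\alpha_{\pm k}}-\nu k\ell_1$ converges to $h_\pm=\pm\nu t_1+\log R$ as $k\to+\infty$, locally uniformly with all derivatives. Taking
$$ \eps_k=\frac p{\nu k}~,\qquad l_k=l-p\gamma_1+\eps_k\alpha_{\pm k}~, $$
we see that $h_+$ and $h_-$ satisfy (\ref{eq:tangent}). So does their mean $\log R$. Its differential is a combination of the $d\ell_j$, hence $\Hess_m\log R=0$.

However $1/\sinh^2x$ and $\cosh x/\sinh^2x$ are power series in $e^{-x}$ with non-negative coefficients and no constant term. So $R=1+\sum_{j\geq1}r_je^{-j\ell_1/2}$, where the $r_j$ are non-negative, independent of $\ell_1$, and not all zero. By the Cauchy--Schwarz inequality, $\dr^2\log R/\dr\ell_1^2>0$. This contradiction proves point (1), since weighted multicurves are dense in $\ML$. \qed

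\subsection{Generic laminations}

We work in a chart $W_+$. A {\bf form of height $k$} is a linear form $\sum n_bw_b$ on $W$ with $n_b\in\Z$ and $\sum|n_b|\leq k$. Their number grows polynomially in $k$, and the non-zero ones have norm bounded below because $W$ is a rational subspace. By the Borel--Cantelli lemma there is $N$ such that, for almost every $w_0\in W_+$, there is $c>0$ with
$$ |T(w_0)|\geq ck^{-N}\qquad\mbox{for all $k$ and all non-zero forms $T$ of height $k$.} $$
Fix such a $w_0$, any $m_0\in\cT$, and an oriented branch $b$ of $\tilde\tau$. We first show that $B_b$ has Taylor expansions of all orders in $(m,w)$ at $(m_0,w_0)$, uniformly for $|z|<2$.

Let $\eta$ be a train path extending $k\geq1$ branches on each side of $b$. The heights $s$ of the leaves which follow $\eta$ form an interval. It is defined by inequalities $s>T(w)$ or $s<T(w)$, where the $T$ are forms of height $Ck$ depending only on $\eta$. Let $D_k\subset W\otimes\C$ be the ball of center $w_0$ and radius $r_k=c'k^{-N-1}$. For $c'$ small, every form of height $2Ck$ satisfies $|T(w)-T(w_0)|\leq|T(w_0)|/2$ on $D_k$.

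Consequently the paths $\eta$ whose interval is non-empty, and the order of these intervals, are the same for all real $w\in D_k$. The lengths of the intervals are linear forms $\lambda_\eta(w)$, and $\sum_\eta|\lambda_\eta|$ is bounded on $D_k$ independently of $k$. Choose a line $a_\eta$ following each of these paths, and consider the ordered product
$$ B^k(m,w,z)=\prod_\eta\exp\big(z\lambda_\eta(w)P_{a_\eta}(m)\big)~, $$
which is holomorphic for $(m,w)\in U\times D_k$. The intervals of depth $k+1$ subdivide those of depth $k$. So Lemma \ref{lm:axes} gives
$$ \|B^{k+1}-B^k\|\leq Ce^{-\kappa k}\ \mbox{ on }U\times D_{k+1}~,\qquad\|B_b-B^k\|\leq Ce^{-\kappa k}\ \mbox{ for real }w\in D_k~. $$

Fix an order $j$. By the Cauchy formula, the derivatives of $B^{k+1}-B^k$ of order at most $j+1$ are $O(k^{(N+1)(j+1)}e^{-\kappa k})$ within distance $r_{k+1}/2$ of $(m_0,w_0)$. This bound is summable. Hence the Taylor polynomials of degree $j$ of the $B^k$ converge to a polynomial $\Pi$, exponentially fast.

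Given a real point at small distance $\eps$ from $(m_0,w_0)$, let $K$ be the largest integer with $\eps\leq r_K/2$, so that $K\geq c\,\eps^{-1/(N+1)}$. Summing the Taylor remainders of $B^1$ and of the $B^{k+1}-B^k$ for $k<K$, we obtain at this point
$$ \|B_b-\Pi\|\leq C\eps^{j+1}+Ce^{-\kappa K/2}=O(\eps^{j+1})~. $$

By (\ref{eq:bend}), both $Gr$ and $e=\dr_z\chi|_{z=0}$ have expansions of all orders at $(m_0,w_0)$, and so does $\delta$. As $\delta$ is locally bi-Lipschitz, its Taylor polynomial $\Delta$ of degree $j\geq1$ is a local diffeomorphism, and $\delta^{-1}(x)=\Delta^{-1}(x)+O(|x|^{j+1})$ in centered coordinates. Thus $G=Gr\circ\delta^{-1}$ has expansions of all orders at $\delta(m_0,w_0)$. This proves point (2). \qed

\begin{thebibliography}{GHJW}

\bibitem[BiS]{BiS} J. Birman and C. Series. Geodesics with bounded intersection number on surfaces are sparsely distributed. {\em Topology} 24 (1985).

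\bibitem[Bo1]{Bo1} F. Bonahon. Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form. {\em Ann. Fac. Sci. Toulouse Math.} 5 (1996).

\bibitem[Bo2]{Bo2} F. Bonahon. Variations of the boundary geometry of $3$-dimensional hyperbolic convex cores. {\em J. Differential Geom.} 50 (1998).

\bibitem[BS]{BS} F. Bonsante and J.-M. Schlenker. AdS manifolds with particles and earthquakes on singular surfaces. {\em Geom. Funct. Anal.} 19 (2009).

\bibitem[CS]{CS} Q. Chen and J.-M. Schlenker. Hyperbolic ends with particles and grafting on singular surfaces. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019).

\bibitem[DP]{DP} E. Dryden and H. Parlier. Collars and partitions of hyperbolic cone-surfaces. {\em Geom. Dedicata} 127 (2007).

\bibitem[DS]{DS} B. Dular and J.-M. Schlenker. Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core. arXiv:2612.00396.

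\bibitem[Du]{Du} D. Dumas. Complex projective structures. In {\em Handbook of Teichm\"uller theory, Vol. II}. Eur. Math. Soc., 2009.

\bibitem[EM]{EM} D. B. A. Epstein and A. Marden. Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces. In {\em Analytical and geometric aspects of hyperbolic space}. Cambridge Univ. Press, 1987.

\bibitem[Go1]{Go1} W. Goldman. The symplectic nature of fundamental groups of surfaces. {\em Adv. Math.} 54 (1984).

\bibitem[Go2]{Go2} W. Goldman. Invariant functions on Lie groups and Hamiltonian flows of surface group representations. {\em Invent. Math.} 85 (1986).

\bibitem[GHJW]{GHJW} K. Guruprasad, J. Huebschmann, L. Jeffrey and A. Weinstein. Group systems, groupoids, and moduli spaces of parabolic bundles. {\em Duke Math. J.} 89 (1997).

\bibitem[Ka]{Ka} S. Kawai. The symplectic nature of the space of projective connections on Riemann surfaces. {\em Math. Ann.} 305 (1996).

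\bibitem[Ke]{Ke} S. Kerckhoff. The Nielsen realization problem. {\em Ann. of Math.} 117 (1983).

\bibitem[KS]{KS} K. Krasnov and J.-M. Schlenker. A symplectic map between hyperbolic and complex Teichm\"uller theory. {\em Duke Math. J.} 150 (2009). arXiv:0806.0010.

\bibitem[Lo]{Lo} B. Loustau. The complex symplectic geometry of the deformation space of complex projective structures. {\em Geom. Topol.} 19 (2015).

\bibitem[Lu]{Lu} F. Luo. Monodromy groups of projective structures on punctured surfaces. {\em Invent. Math.} 111 (1993).

\bibitem[MR]{MR} G. McShane and I. Rivin. A norm on homology of surfaces and counting simple geodesics. {\em Internat. Math. Res. Notices} (1995).

\bibitem[Mi]{Mi} Y. Minsky. On dynamics of $Out(F_n)$ on $PSL_2(\C)$ characters. {\em Israel J. Math.} 193 (2013).

\bibitem[Mo]{Mo} G. Mondello. Poisson structures on the Teichm\"uller space of hyperbolic surfaces with conical points. arXiv:0812.1602.

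\bibitem[Ok]{Ok} T. Okai. Effects of a change of pants decompositions on their Fenchel--Nielsen coordinates. {\em Kobe J. Math.} 10 (1993).

\bibitem[PH]{PH} R. Penner and J. Harer. {\em Combinatorics of train tracks}. Ann. of Math. Studies 125, Princeton Univ. Press, 1992.

\bibitem[SS]{SS} C. Scarinci and J.-M. Schlenker. Symplectic Wick rotations between moduli spaces of $3$-manifolds. arXiv:1411.4772.

\bibitem[ST]{ST} G. Schumacher and S. Trapani. Weil--Petersson geometry for families of hyperbolic conical Riemann surfaces. {\em Michigan Math. J.} 60 (2011).

\bibitem[SB]{SB} Y. S\"ozen and F. Bonahon. The Weil--Petersson and Thurston symplectic forms. {\em Duke Math. J.} 108 (2001).

\bibitem[Ta]{Ta} L. Takhtajan. On Kawai theorem for orbifold Riemann surfaces. arXiv:1708.09052.

\bibitem[Tr]{Tr} M. Troyanov. Prescribing curvature on compact surfaces with conical singularities. {\em Trans. Amer. Math. Soc.} 324 (1991).

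\bibitem[Wo]{Wo} S. Wolpert. On the symplectic geometry of deformations of a hyperbolic surface. {\em Ann. of Math.} 117 (1983).

\end{thebibliography}

\end{document}
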